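\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\F}{\mathbb F}
\newcommand{\bF}{\overline{\mathbb F}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PAut}{{\rm PAut}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Hol}{{\rm Hol}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\inv}{^{-1}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\GEN}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title{Groups whose group codes are all abelian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernal, del R\'{\i}o and Sim\'on proved that if a finite group $G$ is a product of two
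abelian subgroups, then every two-sided $G$-code is an abelian group code. We replace their
hypothesis by the optimal one among those inherited by direct products with abelian groups:
for every $G$ and every finite field we give a necessary and sufficient condition for all
$(G\times A)$-codes, with $A$ abelian, to be abelian. It holds over all fields for groups of
odd order and class two, and for some groups which are not metabelian.

Without the factor $A$, we show that $G$ is solvable if all $G$-codes over one field are
abelian, and that $G/\Phi(G)$ is a product of two abelian subgroups if this happens over all
finite fields. We obtain exact criteria for three classes of groups, and we prove that in
general the factor $A$ cannot be omitted.
\end{abstract}

\maketitle

Throughout, groups are finite and $\F$ is a finite field of characteristic $p$, with
algebraic closure $\bF$. A code on a finite set $\Omega$ is a subspace $C$ of the space
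$\F\Omega$ of functions $\Omega\to\F$. Its group of permutation automorphisms $\PAut(C)$ does
not change on passing to the dual code or extending scalars. A {\em $G$-code} is a code
permutation equivalent to a two-sided ideal of $\F G$. We call a code {\em abelian} if it is
an $A$-code for some abelian group $A$. We write $G'$, $Z(G)$ and $\Phi(G)$ for the derived
subgroup, the center and the Frattini subgroup of $G$.

By the intrinsic description of group codes due to Bernal, del R\'{\i}o and Sim\'on
\cite[Theorem~1.2]{BRS}, a code $C$ is abelian exactly when $\PAut(C)$ has a transitive
abelian subgroup. (Such a subgroup is regular.) Extending work of Sabin and Lomonaco
\cite{SL}, they deduced that all $G$-codes are abelian when $G$ is a product of two abelian
subgroups \cite[Theorem~3.1]{BRS}. Non-abelian group codes were later found for $S_4$ by
Garc\'{\i}a Pillado, Gonz\'alez, Markov, Mart\'{\i}nez and Nechaev \cite{GP1,GP2}, and for a
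nilpotent group by Nebe and Sch\"afer \cite{NS}. Further positive results place conditions on
the code, such as having dimension at most three \cite{GP3}; see also \cite{Ma,Ot}. As far as
we know, the hypothesis on the group in \cite[Theorem~3.1]{BRS} has not been weakened, and no
general converse has been proved.

Our purpose is to do both. We call $G$ {\em $p$-admissible} if the linear span in
characteristic $p$ of the maps $x\mapsto axb$ contains a transitive abelian group of
permutations of $G$. The main result, Theorem~\ref{main}, says that $G$ is $p$-admissible if
and only if every $(G\times A)$-code over $\F$ is abelian for every abelian group $A$. Products
of two abelian subgroups are admissible for all primes. In Section~2 we show that so are all
groups of odd order and class two, and certain groups of derived length three.

Sections~3 and~4 contain converses which involve $G$ alone. Every non-solvable group has a
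non-abelian group code over every finite field. If all $G$-codes over all finite fields are
abelian then $G'$ is nilpotent, and so the converse of \cite[Theorem~3.1]{BRS} holds modulo
$\Phi(G)$. We decide exactly when all $G$-codes over all finite fields are abelian if
$\Phi(G)=1$, if $G$ has abelian Sylow subgroups, or if $G$ has prime power order and $\Phi(G)$
is central and elementary abelian.

It is natural to expect that Theorem~\ref{main} holds without the factor $A$, at least when
all fields are considered together. In Section~5 we disprove this. We do not obtain a
classification for $G$ alone among the remaining groups with $G'$ nilpotent.

\section{The criterion}

In this section we prove the main theorem. A {\em translation} of $G$ is a permutation
$x\mapsto axb$ with $a,b\in G$. Permutations of $G$ are regarded as linear maps of $\F G$.

\begin{definition}
Let $M_\F(G)$ be the algebra spanned over $\F$ by the translations, and let $X_p(G)$ be the
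set of permutations of $G$ lying in $M_\F(G)$. The group $G$ is {\em $p$-admissible} if
$X_p(G)$ contains a transitive abelian group.
\end{definition}

Being closed under composition, $X_p(G)$ is a group. Membership in it is the solvability of a
linear system over $\F_p$, so it can be tested over any field of characteristic $p$. Clearly
$X_p(G)\subseteq\PAut(I)$ for every ideal $I$ of $\F G$.

\begin{lemma}\label{class}
If $\sigma\in X_p(G)$ then $\sigma(x)\sigma(y)\inv$ is conjugate to $xy\inv$ for all
$x,y\in G$. If $p\nmid|G|$, every permutation with this property belongs to $X_p(G)$.
\end{lemma}

\begin{proof}
Multiplication by the sum of a conjugacy class has matrix entry $1$ at $(x,y)$ if $xy\inv$ is
in the class, and $0$ otherwise. So the property says that $\sigma$ commutes with the
multiplications by central elements of $\F G$. These form the commutant of $M_\F(G)$. If
$p\nmid|G|$ then $M_\F(G)$ is semisimple, and so equals its double commutant.
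\end{proof}

The next construction recovers $X_p(G)$ from a single code.

\begin{proposition}\label{test}
Let $|G|=n\ge2$, $m_i=p(2n+i)$ and $A=\prod_{i=1}^n\Z/m_i\Z$. There is an ideal $C_G$ of
$\F(G\times A)$ such that every element of $\PAut(C_G)$ permutes the fibres $\{x\}\times A$
and induces on $G$ an element of $X_p(G)$.
\end{proposition}

\begin{proof}
Let $[x,i,c]$ denote the set $\{(x,a):a_i=c\}$ and also its indicator function. Let $B$ be
the span of these functions, that is, the space of functions $\sum_if_i(x,a_i)$. Define a
linear map $s:B\to(\F G)^n$ by sending $[x,i,c]$ to the tuple with $x$ in position $i$ and
zeros elsewhere. In a linear relation among the $[x,i,c]$ the coefficients do not depend on
$c$, and $p$ divides $m_i$. Hence $s$ is well defined, and it is onto. Write
$G=\{g_1,\dots,g_n\}$ and put
$$D=\{(\mu(g_1),\dots,\mu(g_n)):\mu\in M_\F(G)\},\qquad C_G=s\inv(D).$$
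As $D$ is invariant under translations, $C_G$ is an ideal. Let $\tau\in\PAut(C_G)$.

First, $\tau$ preserves $B$. Let $a^{(i)}\in A$ be the $i$-th component of $a$. A function
$f$ lies in $B$ if and only if
$$f(x,a)-f(x,a-a^{(i)})=f(x,a^{(i)})-f(x,0)$$
for all $x,a,i$. So $B^\perp$ is spanned by words of weight at most $4$. Conversely, a word
of $C_G^\perp$ is orthogonal to all $[x,i,c]-[x,i,c']$. If its weight is at most $4<m_i$
then, for each $x$ and $i$, its support misses some $[x,i,c']$, so it lies in $B^\perp$. Thus
$B^\perp$ is the span of the words of weight at most $4$ in $C_G^\perp$.

Put $m=2pn$, so that $8\le m<m_i\le3m/2$. We claim that the words of $B$ of weight less than
$|A|/m$ are the scalar multiples of the $[x,i,c]$. If $f_i$ and $f_j$ are non-constant
functions on $\Z/m_i\Z$ and $\Z/m_j\Z$, then $f_i(u)+f_j(v)$ is non-zero for at least
$m_i+m_j-2$ pairs $(u,v)$. Indeed, if it has a zero, choose $\alpha$ with $S=f_i\inv(\alpha)$
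and $T=f_j\inv(-\alpha)$ non-empty. The sum is then non-zero on
$(S\times T^c)\cup(S^c\times T)$, which has at least that many elements. Now
$$\frac{m_i+m_j-2}{m_im_j}=\frac{1-1/m_i}{m_j}+\frac{1-1/m_j}{m_i}>\frac1m .$$
So on each fibre a word of weight less than $|A|/m$ depends on at most one $a_i$. Its support
is therefore a disjoint union of sets $[x,i,c]$. Each of these has size in
$[\,2|A|/(3m),\,|A|/m)$, and the claim follows.

Hence $\tau$ permutes the sets $[x,i,c]$, and it preserves $i$ because the $m_i$ are distinct.
Two such sets with different $i$ meet exactly when they lie in the same fibre. So $\tau$
permutes the fibres, inducing a permutation $\sigma$ of $G$, and $s\tau=\sigma s$. Therefore
$\sigma(D)=D$. As $(g_1,\dots,g_n)\in D$, there is $\mu\in M_\F(G)$ with
$\sigma(g_i)=\mu(g_i)$ for all $i$, that is, $\sigma=\mu$.
\end{proof}

\begin{theorem}\label{main}
For a group $G\ne1$ and a finite field $\F$ of characteristic $p$ the following are
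equivalent.
\begin{enumerate}
\item $G$ is $p$-admissible.
\item For every abelian group $A$, every $(G\times A)$-code over $\F$ is abelian.
\item The code $C_G$ is abelian.
\end{enumerate}
In particular, if $G$ is $p$-admissible then every $G$-code over $\F$ is abelian.
\end{theorem}

\begin{proof}
We have $M_\F(G\times A)=M_\F(G)\otimes M_\F(A)$. So if $U\le X_p(G)$ is transitive and
abelian, then so is $U\times A\le X_p(G\times A)$, and (1) implies (2). Clearly (2) implies
(3). By Proposition~\ref{test}, a transitive abelian subgroup of $\PAut(C_G)$ induces a
transitive abelian subgroup of $X_p(G)$, so (3) implies (1).
\end{proof}

\begin{corollary}\label{coprime}
Let $p\nmid|G|$. Then $G$ is $p$-admissible if and only if the set $G$ has an abelian group
law $+$ such that $x-y$ is conjugate to $xy\inv$ for all $x,y$. This holds whenever $G$ is
$\ell$-admissible for some prime $\ell$.
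\end{corollary}

\begin{proof}
A regular abelian group $U$ gives a law on $G$ through the bijection $u\mapsto u(1)$, and $U$
then consists of the maps $x\mapsto x+y$. Now apply Lemma~\ref{class}.
\end{proof}

\section{Admissible groups}

We now exhibit admissible groups, starting with those for which the translations suffice. Say
that $G$ has a {\em balanced factorization} if its elements can be written as $g=a_gb_g$ in
such a way that
$$[a_g,a_h]=[b_g,b_h]\in Z(G)\qquad(g,h\in G).$$

\begin{proposition}\label{balanced}
A group has a balanced factorization if and only if it has a transitive abelian group of
translations. In that case it is $p$-admissible for every $p$.
\end{proposition}

\begin{proof}
The translation $x\mapsto axb$ sends $1$ to $ab$. It commutes with $x\mapsto a'xb'$ if and
only if $[a,a']\,xb'b=xb'b\,[b,b']$ for all $x$, that is, $[a,a']=[b,b']\in Z(G)$.
\end{proof}

The case where all the commutators are trivial is \cite[Theorem~3.1]{BRS}. In a group of odd
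order each $g$ has a unique square root $g^{1/2}$, and if the class is two we may take
$a_g=b_g=g^{1/2}$. The resulting abelian law on $G$ is the one introduced by Baer \cite{Ba}.

\begin{corollary}\label{odd}
If $G$ has odd order and nilpotency class two, then every $G$-code over every finite field is
abelian.
\end{corollary}

\begin{example}\label{free}{\rm
Let $V=\F_3^3$ and $H=V\times\Lambda^2V$, with product
$(x,z)(y,z')=(x+y,z+z'+\frac12x\wedge y)$. Corollary~\ref{odd} applies to $H$. The image in
$V$ of an abelian subgroup has dimension at most one, so $H$ is not a product of two abelian
subgroups.
}\end{example}

The next two families use permutations which need not be translations.

\begin{proposition}\label{semi}
Let $G=N\rtimes H$, where $N$ is abelian, $H$ has odd order and class at most two, and $H'$
centralizes $N$. Then $G$ is $p$-admissible for every $p\nmid|N|$.
\end{proposition}

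\begin{proof}
For $k\in H$ and $n\in N$ put
$$\rho_k(x)=k^{1/2}xk^{1/2},\qquad \tau_n(x)=h^{1/2}nh^{-1/2}x\qquad(h\in H,\ x\in Nh).$$
The $\tau_n$ commute, and so do the $\rho_k$, as $H'\le Z(G)$. Also
$\rho_k\tau_n=\tau_n\rho_k$, because $(k^{1/2}hk^{1/2})^{1/2}\equiv k^{1/2}h^{1/2}$ modulo
$H'$. These maps generate a transitive group, so it remains to see that
$\tau_n\in M_{\bF}(G)$.

For a character $\psi:N\to\bF^*$ let $e_\psi$ be its idempotent, and put
$\psi^h(n)=\psi(hnh\inv)$. The space $e_\psi\bF Ge_{\psi'}$ is spanned by the $e_\psi h$ with
$\psi^h=\psi'$, and $\tau_n$ multiplies $e_\psi h$ by $\psi^{h^{1/2}}(n)$. The stabilizer of
$\psi$ contains $H'$, so the quotient of $H$ by it is abelian of odd order. Hence $\psi$ and
$\psi^h$ determine $\psi^{h^{1/2}}$. Thus $\tau_n$ is a linear combination of the projections
$x\mapsto e_\psi xe_{\psi'}$, which lie in $M_{\bF}(G)$.
\end{proof}

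Products of two abelian subgroups are metabelian by It\^o's theorem \cite{It}. So are groups
with a balanced factorization, by an argument known from Hopf--Galois theory (cf.\ \cite{By}):
if $U\le\Hol(G)$ is regular and abelian, with image $B$ in $\Aut(G)$, then $G\rtimes B=UB$.
To go beyond metabelian groups we need an interpolation lemma.

\begin{lemma}\label{interp}
Let $j\ge1$ and $k\ge3j+p^{2j+1}$. Let $\GEN{q}$ be cyclic of order $p^k$, $R=\F_p\GEN{q}$
and $t=q-1$. If $f:\Z\to R$ has period $p^j$, then $t^{p^{k-j}}f$ is an $R$-linear
combination of the functions $x\mapsto q^{ax}$, $a\in\Z$.
\end{lemma}

\begin{proof}
By linearity and shifting we may assume that $f$ is the indicator of $p^j\Z$. We work in
$O=\F_p[[t]]$, so that $R=O/(t^{p^k})$. The valuation of $q^x-q^y$ is the largest power of $p$
dividing $x-y$. Put $m=k-2j$. Let $g_0(u)$ and $g_1(u)$ be the products of the $u-q^i$,
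$0\le i<p^m$, over the $i$ with $p^j\mid i$ and with $p^j\nmid i$ respectively.

Given $x\in\Z$ and $j\le r<m$, there are at least $p^{m-r-1}$ indices $i$ such that $p^r$
exactly divides $x-i$. So $g_0(q^x)$ if $p^j\mid x$, and $g_1(q^x)$ otherwise, has valuation
at least $(m-j)p^{m-1}\ge p^k$ and vanishes in $R$. It now suffices to find $h_0,h_1\in O[u]$
with $h_0g_0+h_1g_1=t^{p^{k-j}}$, for then $(h_1g_1)(q^x)=t^{p^{k-j}}f(x)$ in $R$.

Substitute $u=1+t^{p^j}y$. Then $g_0=t^{p^m}g(y)$, with $g\in O[y]$ monic of degree
$p^{m-j}$. So $B_0=O[u]/(g_0)$ is a subring of $B=O[y]/(g)$ containing $t^{p^m}B$. In $B$, a
factor $u-q^i$ of $g_1$ is a unit multiple of $1-q^i$, whose valuation is at most $p^{j-1}$.
Hence $g_1B=t^eB$ with $e\le p^{m+j-1}$, and $t^{e+p^m}\in g_1B_0$. Finally
$e+p^m\le p^{m+j}=p^{k-j}$.
\end{proof}

\begin{theorem}\label{three}
For every odd prime $p$ there is a $p$-group $G$ of derived length three which is admissible
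for every prime. In particular, all $G$-codes over all finite fields are abelian.
\end{theorem}

\begin{proof}
Let $k=6+p^5$ and $\epsilon=p^{k-1}$. Let $E$ be the free $\Z/p^k\Z$-module on
$e_1,e_2,f_1,f_2$, with the alternating form
$$\omega(e_1,e_2)=0,\qquad\omega(e_i,f_l)=\delta_{il},\qquad\omega(f_1,f_2)=\epsilon.$$
Put $T_i(v)=v+\omega(v,f_i)f_i$ and $c=T_1T_2$. Then $c$ preserves $\omega$, fixes
$b_1=f_1-\epsilon e_2$ and $b_2=f_2+\epsilon e_1$, and satisfies
$$(c-1)e_1=f_1,\qquad(c-1)e_2=f_2-\epsilon f_1.$$
It is unipotent modulo $p$, so $c^{p^j}=1$ on $E$ for some $j\ge k$. Let $k'=3j+p^{2j+1}$,
let $\GEN{w}$ and $\GEN{d}$ be cyclic of order $p^{k'}$, and put $q=w^{p^{k'-k}}$ and
$z=q^\epsilon$. Let $P$ be the set $E\times\GEN{w}\times\GEN{d}$ with the product
$$(v,w_1,d_1)(v',w_2,d_2)=(v+v',\,w_1w_2q^{\omega(v,v')/2},\,d_1d_2).$$
We identify $v\in E$ with $(v,1,1)$. Extend $c$ to an automorphism of $P$ by $w\mapsto w$ and
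$d\mapsto dw$, and let $G=P\rtimes\GEN{c}$. Then $G'\le P$, and $G'$ is not abelian because
$\omega(f_1,f_2-\epsilon f_1)\ne0$. So $G$ has derived length three.

For $g=(v,w_1,d_1)c^x$ write $v=v(g)$ and $x=x(g)$. We claim that the permutation
$$\zeta(g)=z^{\omega(e_1,v(g))}g$$
lies in $M=M_{\F_p}(G)$. Put $t=q-1=(w-1)^{p^{k'-k}}$, and let $\pi_s$ be the coordinate
projection onto the span of the $g$ with $x(g)\equiv s\bmod p^j$. Since $w$ is central and
$d^{-a}gd^a=w^{ax(g)}g$, Lemma~\ref{interp} for the pair $(j,k')$ gives
$(w-1)^{p^{k'-j}}\pi_s\in M$. Hence $t\pi_s\in M$. If $x(g)\equiv s\bmod p^j$ then
$$e_1^a\,g\,(c^{-s}(e_1))^{-a}=q^{a\omega(e_1,v(g))}g.$$
Composing this translation with $t\pi_s$ and summing over $s$, we find that $M$ contains
$g\mapsto tq^{a\omega(e_1,v(g))}g$ for every $a$. The function $y\mapsto z^y-1$ has period $p$
and its values are divisible by $t^{p^{k-1}}$, hence by $t\cdot t^{p^{k-2}}$. So
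Lemma~\ref{interp} for the pair $(2,k)$ gives $\zeta-1\in M$, as claimed.

Let $r_g$ denote right multiplication by $g$. Consider $r_c$, $r_{b_1}$, $r_{b_2}$, $\zeta$
and the left multiplications by $e_1,e_2,w,d$. We have $\omega(e_1,b_1)=1$,
$\omega(e_1,b_2)=0$ and $\omega(b_1,b_2)=-\epsilon$. So these permutations commute, except for
the pairs $(r_{b_1},r_{b_2})$ and $(r_{b_1},\zeta)$, whose commutators are multiplications by
$z^{\pm1}$. Replace $r_{b_2}$ and $\zeta$ by the single map $r_{b_2}\zeta^{\pm1}$, with the
sign for which it commutes with $r_{b_1}$. We obtain generators of an abelian subgroup of
$X_p(G)$, which is transitive because $e_1,e_2,b_1,b_2$ is a basis of $E$. Thus $G$ is
$p$-admissible, and Corollary~\ref{coprime} covers the other primes.
\end{proof}

\section{Necessary conditions}

In this section we assume only that the $G$-codes themselves are abelian.

\begin{lemma}\label{section}
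Suppose that every $G$-code over $\F$ is abelian, and let $L\le N$ be normal subgroups of $G$.
Then every ideal $I$ of $\F(N/L)$ which is invariant under conjugation by $G$ is abelian.
\end{lemma}

\begin{proof}
The ideal $I\,\F(G/L)$ is a direct sum of copies of $I$. Repeating each of its coordinates
$|L|$ times gives an ideal of $\F G$. So it is enough to see that neither operation affects
whether a code $C$ with $\PAut(C)$ transitive is abelian.

Such a code is the direct sum of $s$ copies of an indecomposable code $C_0$, and
$\PAut(C)=\PAut(C_0)\wr S_s$. It is also the $r$-fold repetition of a code $C_1$ with no two
identical coordinates, and $\PAut(C)=S_r\wr\PAut(C_1)$. An imprimitive wreath product has a
transitive abelian subgroup if and only if both factors do. Taking sums of copies changes $s$
but not $C_0$, and repetition changes $r$ but not $C_1$.
\end{proof}

The next proof is the only one that depends on the classification of finite simple groups,
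through the following two results.
\begin{itemize}
\item[(a)] (Li \cite{Li}.) Let $Y$ be a primitive group on $\Omega$ with a regular abelian
subgroup, where $|\Omega|$ is not a prime power. Then $\Omega=\Delta^l$ and
$T^l\le Y\le\Sym(\Delta)\wr S_l$ in product action, for some $l\ge1$ and some non-abelian
simple $2$-transitive group $T$ on $\Delta$.
\item[(b)] (Liebeck, Praeger and Saxl \cite{LPS}.) Let $S$ be a non-abelian simple group, and
let $D\le\Sym(S)$ be the group of diagonal type generated by the translations, $\Aut(S)$ and
inversion. Then $D$ is maximal in $D\,\Alt(S)$.
\end{itemize}

\begin{theorem}\label{solvable}
If $G$ is not solvable, then over every finite field there is a $G$-code which is not abelian.
\end{theorem}

\begin{proof}
Let $N=S^k$ be a non-abelian chief factor of $G$, with $S$ simple. Let $d\ge2$ be the least
dimension of a non-trivial simple $\bF S$-module. The span of the matrix coefficients of the
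simple modules of dimension $d$ is Galois invariant, so it comes from an ideal $E$ of $\F S$.
This ideal is invariant under $D$. We have $4\le\dim E\le|S|-2$, for otherwise $\bF S$ would be
semisimple of dimension $1+rd^2$, whereas $d$ would then divide $|S|$. The invariant subspaces
of $\Alt(S)$ have dimension $0$, $1$, $|S|-1$ or $|S|$, so $E$ is not one of them.

We claim that $\PAut(E^{\otimes j})$ has no non-abelian simple $2$-transitive subgroup, for any
$j\ge1$. For $j=1$ this follows from (b): such a subgroup lies in $\Alt(S)$ but not in $D$,
since the stabilizer of $1$ in $D$ preserves element orders.

Let $j\ge2$, and let $\delta$ be the minimum weight of $E^\perp$. As $D$ is primitive and
$\dim E>1$, no two coordinates of $E$ are proportional, so $\delta\ge3$. The dual of
$E^{\otimes j}$ has a word of weight $\delta$. Under $2$-transitivity we may assume that its
support $X\subseteq S^j$ contains points $x,y$ differing in two positions. For each point of
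$X\setminus\{x\}$ choose a position where it differs from $x$. Using the two choices for $y$,
arrange that no position is chosen more than $\delta-2$ times. The words of $E$ take arbitrary
values on any $\delta-1$ points. So some $f_1\otimes\dots\otimes f_j\in E^{\otimes j}$ vanishes
on $X\setminus\{x\}$ but not at $x$. This contradicts orthogonality and proves the claim.

The group $Y=\PAut(E^{\otimes k})$ contains the holomorph $\Hol(N)$, so it is primitive. By
Lemma~\ref{section} it suffices to show that $E^{\otimes k}$ is not abelian. If it is, apply
(a). The left and right regular copies of $N$ are minimal normal subgroups of $\Hol(N)$, and
$|N|=|\Delta|^l$ does not divide $l!$. So both map trivially to $S_l$, and they permute the
lines of $\Delta^l$ parallel to the first axis. The line through $1$ is therefore a normal
subgroup of $N$, hence a subproduct $S^j$. The first factor of $T^l$ acts $2$-transitively on
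it and preserves the restriction of $E^{\otimes k}$ to it, which is $E^{\otimes j}$. This
contradicts the claim.
\end{proof}

For solvable groups we use an explicit modular code. We write $|K|_{p'}$ for the largest
divisor of $|K|$ prime to $p$.

\begin{proposition}\label{affine}
Let $V\ne0$ be a finite $\F_p$-space and $K\le\GL(V)$. Assume that $K'$ is a $p'$-group with
$C_V(K')=0$, and that the stabilizer $K_v$ has order less than $|K|_{p'}$ for every $v\ne0$.
Let $I$ be the ideal of $\F_p(V\rtimes K)$ generated by $\sum_{k\in K}k$ and the square of the
augmentation ideal of $\F_pV$. Then $I$ is not abelian.
\end{proposition}

\begin{proof}
Write the group elements as pairs $(v,k)$, and call the sets $V\times\{k\}$ fibres. Let $\cS$
be the space of maps $K\to V$ of the form $k\mapsto a-kb$. We identify it with $V\oplus V$
through $(a,b)$. The maps vanishing at $k$ form the subspace $\cS_k=\{(kb,b):b\in V\}$, and
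$\sum_k\cS_k=\cS$ because $[V,K']=V$. For a word $w$ put
$$\varepsilon_w(k)=\sum_vw(v,k)\in\F_p,\qquad\mu_w(k)=\sum_vw(v,k)v\in V.$$
The square of the augmentation ideal generates $I_0=\{w:\varepsilon_w=0,\ \mu_w=0\}$. The
images of the subgroup $K$ under translations are the graphs of the elements of $\cS$. Hence
$$I=\{w:\varepsilon_w\text{ is constant and }\mu_w\in\cS\}.$$

{\em Step 1: $\PAut(I)$ acts affinely on $\cS$.} A non-zero element of $\cS$ vanishes on at
most half of $K$. A fibre with $\varepsilon_w(k)=0\ne\mu_w(k)$ contains at least two points of
the support of $w$. So the words of $I\setminus I_0$ have weight at least $|K|\ge6$, while
$I_0$ is spanned by words of weight at most $4$. Thus each $\tau\in\PAut(I)$ preserves
$I_0^\perp$, the space of functions which are affine on each fibre. Since $\dim V\ge2$, the
affine functions on $V$ form an indecomposable code. Therefore
$$\tau(v,k)=(L_kv+c_k,\pi(k)),\qquad L_k\in\GL(V),\ c_k\in V,\ \pi\in\Sym(K).$$
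The graph of a map $K\to V$ has its indicator in $I$ exactly when the map is in $\cS$. So
$\tau$ acts on $\cS$ by an affine map, whose linear part sends $\cS_k$ to $\cS_{\pi(k)}$.

{\em Step 2: an endomorphism $\theta$ of $\cS\otimes\bF$ preserving every $\cS_k\otimes\bF$
cannot have rank two.} Write $\theta(a,b)=(\alpha a+\beta b,\gamma a+\delta b)$. Then
$$\alpha k+\beta=k\gamma k+k\delta\qquad(k\in K).$$
Note that $\sum_{n\in K'}n=0$ on $V$. Multiply the equation on the right by $k\inv$ and average
over a coset $kK'$. This gives $\alpha=k\delta_0k\inv$ for all $k$, where $\delta_0$ is the
average of the $n\delta n\inv$. So $\alpha$ commutes with $K$, and the equation becomes
$\alpha+k\inv\beta=\gamma k+\delta$. Averaging over $K'$ gives $\alpha=\delta$. Hence
$\beta=\gamma$ and $k\inv\gamma=\gamma k$ for all $k$. It follows that
$(k_1k_2)\inv\gamma=\gamma k_2k_1=(k_2k_1)\inv\gamma$. So $K'$ fixes the image of $\gamma$, and
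$\gamma=0$. Thus $\theta=\alpha\oplus\alpha$. If $\alpha$ had rank one, its image would be a
$K$-invariant line, which $K'$ would fix pointwise. This is impossible.

{\em Step 3.} Suppose that $U\le\PAut(I)$ is regular and abelian. The kernel $U_0$ of its
action on the set of fibres is regular on each fibre. So the Hall $p'$-subgroup $Q$ of $U$
permutes the fibres in orbits of length $|K|_{p'}$. For the linear action of $Q$ write
$\cS=E_0\oplus E_1$, with $E_0=C_{\cS}(Q)$ and $E_1=[\cS,Q]$. An element $(b,b)$ of
$E_0\cap\cS_1$ vanishes at $|K|_{p'}$ or more points of $K$, all lying in $K_b$. Hence
$E_0\cap\cS_1=0$.

Being a $p'$-group, $Q$ fixes some $s_0\in\cS$ in the affine action, and its set of fixed
points $s_0+E_0$ is $U$-invariant. Evaluation at $1$ is an injective $U_0$-equivariant map from
$s_0+E_0$ to a fibre, so it is bijective. Therefore $\dim E_0=\dim E_1=\dim V$, and
$U=U_0U_1$, where $U_1$ is the stabilizer of $s_0$. The group $U_1$ is transitive on the set
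of fibres. It acts trivially on $E_0$, and through a representation $\rho$ on $E_1$.

Now $\cS_1$ is the graph of a linear map $\varphi:E_1\to E_0$, so the $\cS_k$ are the spaces
$$\{\varphi(e)+\rho(u)e:e\in E_1\}\qquad(u\in U_1).$$
They span $\cS$, so $\varphi$ is bijective. As $U_1$ is abelian, $E_1\otimes\bF$ has a
one-dimensional quotient and a one-dimensional submodule with the same character. Hence some
endomorphism $\eta$ of rank one commutes with $\rho(U_1)$. Then
$\varphi\eta\varphi\inv\oplus\eta$ contradicts Step~2.
\end{proof}

\begin{theorem}\label{nilp}
Suppose that for each prime $p$ dividing $|G|$ there is a finite field of characteristic $p$
over which every $G$-code is abelian. Then $G'$ is nilpotent.
\end{theorem}

\begin{proof}
The hypothesis passes to quotients by Lemma~\ref{section}. Let $G$ be a counterexample of least
order. It is solvable by Theorem~\ref{solvable}. It has a unique minimal normal subgroup $V$,
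an elementary abelian $p$-group. Also $\Phi(G)=1$, since $G'$ is nilpotent whenever its image
in $G/\Phi(G)$ is. So $G=V\rtimes H$ with $H\le\GL(V)$ irreducible and non-abelian. Then
$O_p(H)=1$, so the nilpotent group $H'$ lies in $N=O_{p'}(H)$, and $H/N$ is an abelian
$p$-group.

If $N$ is not abelian put $K=N$. Otherwise choose $N<K\le H$ with $[K:N]=p$. Then $K$ is normal
in $H$, and it is not abelian because $O_p(H)=1$. So in both cases $K'$ is a non-trivial normal
$p'$-subgroup of $H$, and $C_V(K')=0$.

Suppose that $|K_v|\ge|K|_{p'}$ for some $v\ne0$. Then $K\ne N$, and the orbit of $v$ has at
most $p$ points. The group induced by $K$ on this orbit is not abelian, since $K'$ moves $v$.
As $N$ is abelian, the order of this group is divisible by $p$, and the orbit has exactly $p$
points. But a transitive group of degree $p$ has no non-trivial normal $p'$-subgroup, a
contradiction.

So Proposition~\ref{affine} applies to the normal subgroup $V\rtimes K$ of $G$. Its ideal $I$
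is invariant under $G$ and stays non-abelian over extension fields. This contradicts
Lemma~\ref{section}.
\end{proof}

By Theorem~\ref{three}, one cannot conclude here that $G'$ is abelian.

\begin{corollary}
If all $G$-codes over all finite fields are abelian, then $G/\Phi(G)$ is a product of two
abelian subgroups. If $\Phi(G)=1$, or if the Sylow subgroups of $G$ are abelian, then all
$G$-codes over all finite fields are abelian if and only if $G$ is a product of two abelian
subgroups.
\end{corollary}

\begin{proof}
Let $G'$ be nilpotent. The Fitting subgroup of $G/\Phi(G)$ is abelian and complemented
\cite[III.4]{Hu}. It contains the derived subgroup, so its complements are abelian. If the
Sylow subgroups of $G$ are abelian then $G'$ is abelian, and it is complemented, as in every
solvable group with abelian Sylow subgroups \cite[VI.14]{Hu}. The reverse implication is
\cite[Theorem~3.1]{BRS}.
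\end{proof}

\begin{example}{\rm
One field is not enough in Theorem~\ref{nilp}. Let $G=\F_3^2\rtimes Q_8$ be the Frobenius group
with quaternion complement. By Proposition~\ref{affine} it has non-abelian codes in
characteristic $3$. Let $p\ne3$ and let $e$ be the average of the elements of $\F_3^2$. As
$Q_8$ permutes the non-trivial characters of $\F_3^2$ regularly, the algebra $\F G(1-e)$ is
simple. So every ideal is $I$ or $I\oplus\F G(1-e)$, where $I$ is the $9$-fold repetition of a
$Q_8$-code $C$. Both are invariant under $S_9\wr\PAut(C)$, and $C$ is abelian, so both are
abelian. Thus the existence of non-abelian two-sided $G$-codes depends on the field, a question
raised in \cite{GP2}.
}\end{example}

\section{Groups of Frattini class two}

Here we treat groups of prime power order whose Frattini subgroup is central and elementary
abelian. Corollary~\ref{odd} settles the odd primes, so we consider $2$-groups. We use the
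following consequence of unique factorization: a rational function whose products with two
independent linear forms are linear forms is constant.

\begin{lemma}\label{tensor}
Let $Y$ be a finite-dimensional space over a field $k$, let $d\ge3$, and let
$\cL\subseteq k^d\otimes Y$ be a subspace of dimension at most $d+1$. Let
$\lambda=(\lambda_1,\dots,\lambda_d)$ be a vector of indeterminates. If, over $k(\lambda)$, the
space $\cL$ contains $\lambda\otimes y$ with $y\ne0$, then $k^d\otimes y_0\subseteq\cL$ for
some $0\ne y_0\in Y$.
\end{lemma}

\begin{proof}
Scale $y$ so that one of its coordinates $y_j$ is $1$. The $\lambda_iy_j$ span a $k$-space of
dimension at most $d+1$. So if $P$ is the space of linear forms and $y_j\ne0$, then
$\dim(P\cap y_jP)\ge d-1\ge2$, and $y_j$ is constant. Thus $y\in Y$, and we compare
coefficients of the $\lambda_i$.
\end{proof}

\begin{theorem}\label{two}
Let $G$ be a $2$-group with $W=\Phi(G)$ central and elementary abelian. Let $V=G/W$ and let
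$\beta:V\times V\to W$ be the commutator map. The following are equivalent.
\begin{enumerate}
\item Every $G$-code over every finite field is abelian.
\item $G$ has a balanced factorization.
\item Some linear map $T:V\to V$ satisfies $\beta(Tx,y)+\beta(x,Ty)=\beta(x,y)$ for all
$x,y\in V$.
\end{enumerate}
\end{theorem}

\begin{proof}
The equation in (3) says that $\beta(Tx,Ty)=\beta(x-Tx,y-Ty)$. Given $T$, we obtain (2) by
choosing $a_g$ in the coset $T(gW)$. Given (2), define $T(gW)=a_gW$ for $g$ in a lift of a
basis of $V$; then (3) follows by bilinearity. By Proposition~\ref{balanced}, (2) implies (1).

Assume (1) and let $d=\dim V$. If $|G'|\le2$, or if $d=3$ and $\beta:\Lambda^2V\to W$ is not
injective, then $V$ is a sum of two totally isotropic subspaces and (2) holds. Exclude these
cases, so that $d\ge3$. By Proposition~\ref{balanced} it suffices to find an ideal whose
permutation automorphisms are all translations. We may do so over a rational function field
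$K=\F_2(\xi_1,\dots,\xi_r)$. Indeed, the $\xi_i$ can then be specialized in a finite field so
as to preserve the dimension, and one non-zero minor for each permutation which is not an
automorphism.

Let $J$ be the augmentation ideal. Write the elements of $G$ as
$\prod g_i^{x_i}\prod w_j^{z_j}$ with exponents $0$ or $1$, where the $g_i$ lift a basis of $V$
and the $w_j$ form a basis of $W$. Give $g_i-1$ weight one and $w_j-1$ weight two. By Jennings'
theorem \cite{Je}, the ordered square-free monomials in these elements of weight at least $s$
form a basis of $J^s$. Thus $J/J^2=V$, the space $J^2/J^3$ contains $W$ with quotient
$\Lambda^2V$, and $J^3/J^4$ contains $V\otimes W$ with quotient $\Lambda^3V$. Moreover
$(J^2)^\perp$ is spanned by the functions $1,x_i$, and $(J^3)^\perp$ by these together with the
$x_ix_l$ and $z_j$.

Let $u=\sum\xi_iu_i$, where the $u_i$ form a basis of $J^2$ over $\F_2$, and put
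$$I=Ku+Ju+uJ+J^4\subseteq KG.$$
Let $\sigma\in\PAut(I)$ with $\sigma(1)=1$. We must show that $\sigma$ is an inner
automorphism. From $\sigma(u)\in J^2$ we get $\sigma(J^2)=J^2$. Also $\sigma(u)\equiv cu$
modulo $J^3$. The coordinates of $u$ and $\sigma(u)$ are linear forms in the $\xi_i$, so $c$ is
constant, and hence $c=1$. Thus $\sigma$ preserves $J^3$ and acts trivially on $J^2/J^3$ and on
its dual $(J^3)^\perp/(J^2)^\perp$. So it induces a linear map of $V$ which is trivial on
$\Lambda^2V^*$. This map fixes every plane of $V^*$, hence every line, and so is the identity.
Considering the functions $z_j$ we conclude that $\sigma(g)=gD(gW)$ for some $D\in\Hom(V,W)$.

Suppose that $D$ is not of the form $\beta(v,\cdot)$. Let $\cL\subseteq V^*\otimes W$ be
spanned by $D$ and the $\beta(v,\cdot)$, so that $\dim\cL\le d+1$. For $F\in\cL$ define
$\partial_F:J^2/J^3\to J^3/J^4$ by $\partial_F(W)=0$ and
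$\partial_F(vv')=v\otimes F(v')+v'\otimes F(v)$. Modulo $J^4$ we have
$\sigma(u)-u=\partial_Du$ and $vu+uv=\partial_{\beta(v,\cdot)}u$. Since $\sigma(u)-u$ lies in
$I\cap J^3=Ju+uJ+J^4$, the map
$$\Psi_u:V\oplus\cL\to J^3/J^4,\qquad(y,F)\mapsto yu+\partial_Fu,$$
is not injective over $K$. As $u$ is generic, $\Psi_a$ is not injective for any $a\in J^2/J^3$
over any field of characteristic $2$. We contradict this, extending scalars as needed.

Let $\lambda$ be a generic linear form on $V$. No non-zero element of $\cL$ vanishes on
$\ker\lambda$. Otherwise Lemma~\ref{tensor} gives $V^*\otimes w\subseteq\cL$ for some $w\ne0$.
Then $\beta(v,V)\subseteq\GEN{w}$ for all $v$ in a hyperplane, and $|G'|\le2$. Put $V_0=V$ if
$d$ is even and $V_0=\ker\lambda$ if $d$ is odd. Let $v_1,v_2,\dots$ be a basis of $V_0$.

If $d\ge4$ take $a=v_1v_2+v_3v_4+\cdots$. If $\Psi_a(y,F)=0$, then projecting to $\Lambda^3V$
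gives $y=0$. Hence $F(V_0)=0$ and $F=0$, a contradiction.

If $d=3$ then $\dim\cL=4$ and $\dim W\ge3$. For a generic $w\in W$, no non-zero $F\in\cL$ maps
$V_0$ into $\GEN{w}$. Otherwise Lemma~\ref{tensor}, applied to
$\cL|_{V_0}\subseteq W\otimes V_0^*$, gives $W\otimes\mu\subseteq\cL|_{V_0}$ for some
$\mu\ne0$. Then $\beta(v,\ker\mu)=0$ for all $v$ in a plane, contrary to the injectivity of
$\beta$ on $\Lambda^2V$. Take $a=v_1v_2+\tau w$, with $\tau$ a new indeterminate. Projection to
$\Lambda^3V$ shows that $\ker\Psi_a\subseteq V_0\oplus\cL$. On this space
$(y,F)\mapsto\Psi_a(y/\tau,F)$ specializes at $1/\tau=0$ to
$$(y,F)\mapsto y\otimes w+v_1\otimes F(v_2)+v_2\otimes F(v_1),$$
which is injective by the choice of $w$. So $\Psi_a$ is injective, again a contradiction.
\end{proof}

\section{$G$-codes versus $(G\times A)$-codes}

We finish by showing that the abelian factor in Theorem~\ref{main} is needed, even if all
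finite fields are allowed.

\begin{theorem}
There is a group $G$ of order $7\cdot3^6$ such that every $G$-code over every finite field is
abelian, but which is not $7$-admissible. Hence, for some abelian group $A$, there is a
non-abelian $(G\times A)$-code over $\F_7$.
\end{theorem}

\begin{proof}
Let $H=V\times\Lambda^2V$ be the group of Example~\ref{free}, and let $\chi:H\to\F_7^*$ be a
non-trivial homomorphism. Put $G=N\rtimes H$, where $N=(\F_7,+)$ and
$(n,h)(n',h')=(n+\chi(h)n',hh')$. For $p\ne7$ all $G$-codes are abelian by
Proposition~\ref{semi}.

Let $p=7$. By Maschke's theorem the augmentation ideal of $\F N$ has a generator $t$ with
$hth\inv=\chi(h)t$. Then $\F G=\bigoplus_{j<7}t^j\F H$ has radical $t\F G$. Write $1=\sum e_i$
with $e_i$ primitive orthogonal idempotents of the semisimple algebra $\F H$. The radical
layers $t^j\F He_i$ of $\F Ge_i$ are simple, so its only submodules are the $t^j\F Ge_i$.
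Hence every ideal $I=\bigoplus_iIe_i$ of $\F G$ equals $\bigoplus_jt^jI_j$, where the
$I_j=\{y\in\F H:t^jy\in I\}$ form an increasing chain of ideals of $\F H$. So $I$ is also an
ideal of $\F(N\times H)$, and it is abelian by Corollary~\ref{odd}.

Suppose now that $U\le X_7(G)$ is transitive and abelian, and let $\sigma\in U$. Under a
translation, the first coordinate of the image of $(n,h)$ is an $\F_7$-linear combination of
$n$, $1$ and $\chi(h)$. Since $\sigma$ is a linear combination of translations,
$$\sigma(n,h)=(Ln+\alpha+\beta\chi(h),\,\bar\sigma(h)),\qquad
L,\alpha,\beta\in\F_7,\quad\bar\sigma\in X_7(H).$$

We first determine $\bar\sigma$. The conjugacy class of $(x,z)$ is $\{x\}\times(z+x\wedge V)$.
So Lemma~\ref{class} gives $\bar\sigma(x,z)=(x+c,z+z_0+f(x))$, where $f(0)=0$ and
$(f(x)-f(y))\wedge(x-y)=0$. It follows that $f(x)\wedge x=0$ and
$f(x)\wedge y=-f(y)\wedge x$. Thus $f(x)\wedge y$ is an alternating bilinear form with values
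in $\Lambda^3V$, and $f(x)=s\wedge x$ for some $s\in V$. For two elements of $U$, commutativity
gives $s\wedge c'=s'\wedge c$. So the function $s\wedge c'\wedge c''$ of three elements of $U$
is symmetric in the first two and skew-symmetric in the last two, and therefore vanishes. As
$c'$ and $c''$ range over $V$, we get $s=0$. Hence, with $k=(c,z_0)$,
$$\bar\sigma(x,z)=(x+c,z+z_0)=k^{1/2}(x,z)k^{1/2}.$$

Next we show that $L=\chi(k^{1/2})$. Composing $\sigma$ with $g\mapsto k^{-1/2}gk^{-1/2}$ gives
an element of $X_7(G)$ of the form
$$(n,h)\mapsto(L'n+\alpha'+\beta'\chi(h),h),\qquad L'=L/\chi(k^{1/2}).$$
Choose $h\in\ker\chi\setminus Z(H)$. By Lemma~\ref{class}, applied to $(1,h)$ and the identity,
$(L',h)$ is conjugate to $(1,h)$. So $L'\in\chi(C_H(h))$. But
$C_H(h)=\GEN{h}Z(H)\le\ker\chi$, and therefore $L'=1$.

Finally, choose $\sigma\in U$ with $\chi(k)\ne1$, so that $L\ne1$ and $\chi(k)=L^2$. Choose
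$\sigma_0\in U$ sending the identity to a non-trivial element of $N$. Then
$\sigma_0(n,h)=(n+\alpha_0+\beta_0\chi(h),h)$ with $(\alpha_0,\beta_0)\ne(0,0)$. The relation
$\sigma\sigma_0=\sigma_0\sigma$ gives
$$L(\alpha_0+\beta_0\chi(h))=\alpha_0+\beta_0L^2\chi(h)\qquad(h\in H).$$
This forces $\alpha_0=\beta_0=0$, a contradiction. The last assertion follows from
Theorem~\ref{main}.
\end{proof}

\end{document}
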